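# A short proof of the quantisation theorem for hypertoric cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown proved that the prequantum bundle on the level-$d$ symplectic cut of a hypertoric orbifold has no higher cohomology, and that its sections are the sections on the uncut orbifold of fibre-rotation weight at most $d$. We give a direct proof from a Čech complex and Serre's theorem on large twists. The key is a count of degrees: the cut is defined by $N-n$ equations of degree one, while the product of the ambient coordinates has degree $N+1$. The proof uses no stratification and no general quantisation theorem, and it also applies at critical levels.

## 1. The theorem

We use the setting of [B1]. For a real number $a$, write $a^\pm=\max(\pm a,0)$.

Let $u_1,\dots,u_N$ be primitive vectors generating $\mathbb Z^n$, and put $r=N-n$. They define a surjection $(\mathbb C^*)^N\to T=(\mathbb C^*)^n$, whose kernel $K$ is a torus of rank $r$. Let $\alpha_i\in\mathbb Z^r$ be the restriction to $K$ of the $i$-th coordinate character. Then
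$$
0\to\mathbb Z^n\xrightarrow{\;x\mapsto(\langle x,u_i\rangle)_i\;}\mathbb Z^N\xrightarrow{\;a\mapsto\sum a_i\alpha_i\;}\mathbb Z^r\to0 \tag{1}
$$
is exact. Fix $\lambda\in\mathbb Z^N$ and put
$$
\nu=\sum_i\lambda_i\alpha_i,\qquad \ell_i(x)=\langle x,u_i\rangle+\lambda_i,\qquad \mathcal S(x)=\sum_i\ell_i(x)^- .
$$

Let $K\times\mathbb C^*$ act on $\mathbb C^{2N+1}$ with weights
$$
\deg z_i=(\alpha_i,0),\qquad \deg w_i=(-\alpha_i,1),\qquad \deg y=(0,1), \tag{2}
$$
and consider the equations
$$
\sum_i z_iw_i\,\alpha_i=0,\qquad \tfrac12\sum_i(|z_i|^2-|w_i|^2)\,\alpha_i=\nu,\qquad \tfrac12(\|w\|^2+|y|^2)=d. \tag{3}
$$
Write $K_c$ for the maximal compact subgroup of $K$. The *hypertoric orbifold* $M$ is the set of solutions $(z,w)$ of the first two equations, modulo $K_c$. Its *symplectic cut* $Y_d$ is the set of solutions $(z,w,y)$ of all three, modulo $K_c\times U_1$.

Brown's hypotheses are the following.

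* The parameter $\nu$ is generic, and the integer $d>0$ is a regular value of $\frac12\|w\|^2$ on $M$. This means that $K_c$ and $K_c\times U_1$ have finite stabilisers on the two solution sets.
* The region $\Delta=\{x\in\mathbb R^n:\ell_i(x)\ge0\text{ for all }i\}$ is non-empty and bounded.

The prequantum line orbibundles $L\to M$ and $L_d\to Y_d$ descend from the trivial bundle by the characters $\nu$ and $(\nu,d)$. Both carry an action of $T$, lifted using $\lambda$. Both also carry the *fibre-rotation* action of $\mathbb C^*$, which scales $w$ and fixes $z$ and $y$. A monomial section $z^aw^by^k$ with $a_i-b_i=\ell_i(x)$ for all $i$ has $T$-weight $x$ and fibre-rotation weight $\sum b_i$.

As in [B1], cohomology is algebraic. On the compact orbifold $Y_d$ it agrees with holomorphic cohomology. A subscript $j$ denotes the part of fibre-rotation weight $j$, and
$$
F_d=\bigoplus_{j\le d}H^0(M,L)_j .
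$$

**Theorem** (Brown [B1, Theorems 5.6 and 6.1]). *For every $q\ge0$ and $j\le d$, multiplication by $y^{d-j}$, followed by restriction and descent, is a $T$-equivariant isomorphism*
$$
H^q(M,L)_j\xrightarrow{\ \sim\ }H^q(Y_d,L_d)_j .
$$
*For $j>d$ we have $H^q(Y_d,L_d)_j=0$. Moreover:*

1. *The resulting map $\Psi_d:F_d\to H^0(Y_d,L_d)$ is a $T\times\mathbb C^*$-equivariant isomorphism.*
2. *$H^q(Y_d,L_d)=0$ for $q>0$.*
3. *$F_d$ is finite-dimensional, and the equivariant Euler characteristic $\chi_T(Y_d,L_d)$ equals $[F_d]$.*
4. *If $d-1$ is also a positive regular level, then $\Psi_d\Psi_{d-1}^{-1}$ embeds $H^0(Y_{d-1},L_{d-1})$ equivariantly in $H^0(Y_d,L_d)$, with cokernel $H^0(M,L)_d$.*
5. *No negative fibre-rotation weight occurs in $H^0(M,L)$. A weight $x\in\mathbb Z^n$ occurs in $F_d$ if and only if $\mathcal S(x)\le d$, and then its multiplicity is $\binom{d-\mathcal S(x)+n}{n}$.*

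### Previous work

To our knowledge, the only earlier proof is that of [B1, §5]. It removes the unstable strata of $M\times\mathbb C$ one at a time, using the quantisation theorem of Teleman [T] and Halpern-Leistner [HL]. To verify the hypotheses of that theorem, it:

* analyses the limits of fibre-rotation orbits;
* applies the Białynicki-Birula decomposition for Deligne–Mumford stacks [S] to an auxiliary compactification;
* identifies the resulting cells with Kempf–Ness strata;
* computes a weight along each stratum.

A separate argument, based on Fujino's relative toric vanishing theorem [F], computes the cohomology of $M$.

An earlier treatment in [B2] gives part 1 when $d$ lies above all critical values. It gives part 2 when no critical value lies in $[d,d+n+1]$.

### What is new

We replace both the stratification argument and the separate argument for $M$ by one elementary lemma, which computes the cohomology of $M$ and of $Y_d$ directly. We use no result of [B1] or [B2].

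The techniques in the lemma have precedents. That a monomial Čech complex depends only on a sign pattern is [EMS, Theorem 1.1]. Mustață [M] combined this with shifting and dilating exponents to prove toric vanishing theorems. Passing from a toric variety to a hypertoric one along *invariant* equations appears in [SV] and [B1, Proposition 5.1]. The monomial basis in §3.2 is that of [N2, §5(ii)] and [B1, §6].

The new step is to apply these techniques to the cut itself. There the equations are not invariant, so imposing them moves the degree from $(\nu,d)$ to $(\nu,d-k)$ for $k\le N-n$, possibly across critical levels. The sign-pattern argument tolerates every shift $0\le k\le N$, so these crossings never have to be examined.

### Standard facts used

Let a torus $G$ act on $\mathbb C^m$ with weights $\chi_1,\dots,\chi_m$, and let $X$ be a closed invariant subscheme. For a character $\theta$, the *semistable locus* $X^\theta$ is the open set where some function of degree $l\theta$, with $l>0$, is non-zero. We use two textbook results.

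**Serre's theorem** [EGA, III, 2.2.1 and 2.3.1]. Let $R=\bigoplus_{l\ge0}R_l$ be a graded ring, generated over a finitely generated $\mathbb C$-algebra $R_0$ by $f_1,\dots,f_s\in R_1$. Then the augmented Čech complex
$$
0\to R\to\bigoplus_iR[f_i^{-1}]\to\bigoplus_{i<i'}R[(f_if_{i'})^{-1}]\to\cdots
$$
is exact in all large degrees $l$. Equivalently, for large $l$, the sheaf $\mathcal O(l)$ on $\operatorname{Proj}R$ has sections $R_l$ and no higher cohomology.

**The Kempf–Ness theorem** [K, §6], [N1, Chapter 3]. Let $Z=\{t\in X:\frac12\sum|t_i|^2\chi_i=\theta\}$. Suppose that $X$ is smooth along $Z$ and that the compact torus $G_c$ has finite stabilisers on $Z$. Then $X^\theta=G\cdot Z$, and inclusion induces an isomorphism of complex orbifolds $Z/G_c\cong[X^\theta/G]$.

The second result only supplies the algebraic structures to which the Theorem refers, as it does in [B1].

## 2. The lemma

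**Lemma.** *Let $P=\mathbb C[t_1,\dots,t_m]$ be graded by the characters of a torus $G$, with each $t_i$ homogeneous. Let $g_1,\dots,g_r\in P$ be a regular sequence of elements of the same degree $\eta$, and put $X=\operatorname{Spec}P/(g_1,\dots,g_r)$. Suppose that*
$$
\deg(t_1\cdots t_m)=c\,\eta\qquad\text{for some integer }c>r .
$$
*Then, for every character $\theta$, restriction is an isomorphism $\mathbb C[X]_\theta\to H^0(X^\theta,\mathcal O)_\theta$, and $H^q(X^\theta,\mathcal O)_\theta=0$ for $q>0$.*

*Proof.* By Gordan's lemma, the ring $\bigoplus_{l\ge0}P_{l\theta}$ is generated by finitely many monomials. Hence, for some $e\ge1$, its Veronese subring $R=\bigoplus_{l\ge0}P_{le\theta}$ is generated over $P_0$ by monomials $f_1,\dots,f_s\in P_{e\theta}$. The affine open sets $\{f_i\ne0\}$ of $X$ have union $X^\theta$.

For $J\subseteq\{1,\dots,s\}$ put $f_J=\prod_{i\in J}f_i$. For a graded $P$-module $E$, let $C(E)$ be the augmented Čech complex, with terms
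$$
C^p(E)=\bigoplus_{|J|=p}E[f_J^{-1}]\qquad(p\ge0).
$$
The Lemma says precisely that $C(\mathbb C[X])_\theta$ is exact.

**Step 1: $C(P)_{le\theta}$ is exact for large $l$.**

An element of degree $le\theta$ in $P[f_J^{-1}]$ is a fraction $h/f_J^k$ with $h\in R_{l+k|J|}$. So $C(P)_{le\theta}$ is the degree-$l$ part of the augmented Čech complex of $R$, and Serre's theorem applies.

**Step 2: $C(P)_{\theta-k\eta}$ is exact for $0\le k<c$.**

Since the $f_i$ are monomials, $C(P)$ is a direct sum of complexes $C[a]$, one for each Laurent monomial $t^a$ with $a\in\mathbb Z^m$. The monomial $t^a$ lies in $P[f_J^{-1}]$ if and only if every $t_i$ with $a_i<0$ divides $f_J$. The complex $C[a]$ has one basis vector for each such $J$, and its differential is given by the usual signs. Thus, up to isomorphism, $C[a]$ depends only on the set $\{i:a_i<0\}$.

Suppose that $\deg t^a=\theta-k\eta$, and put
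$$
b=c\,a+k\,(1,\dots,1).
$$
Then $\deg t^b=c(\theta-k\eta)+kc\eta=c\theta$. If $a_i\ge0$ then $b_i\ge0$, and if $a_i\le-1$ then $b_i\le k-c<0$. Therefore $C[a]\cong C[le\,b]$ for every $l\ge1$. The latter complex is a direct summand of $C(P)_{lce\theta}$, which is exact for large $l$ by Step 1.

**Step 3: imposing the equations.**

Put $E_i=P/(g_1,\dots,g_i)$. We claim that $C(E_i)_{\theta-k\eta}$ is exact for $0\le k<c-i$. The case $i=0$ is Step 2. For $i\ge1$, the element $g_i$ is a non-zero-divisor on $E_{i-1}$. As localisation is exact, we get a short exact sequence of complexes
$$
0\to C(E_{i-1})_{\theta-(k+1)\eta}\xrightarrow{\ g_i\ }C(E_{i-1})_{\theta-k\eta}\to C(E_i)_{\theta-k\eta}\to0 .
$$
For $0\le k<c-i$ the first two complexes are exact by induction, and hence so is the third. Since $c>r$, we may take $i=r$ and $k=0$. ∎

## 3. Proof of the Theorem

Let $g_1,\dots,g_r$ be the components of $\sum z_iw_i\alpha_i$, and put
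$$
A=\mathbb C[z,w]/(g_1,\dots,g_r),\qquad U=(\operatorname{Spec}A)^\nu,\qquad U_d=(\operatorname{Spec}A[y])^{(\nu,d)} .
$$
These semistable loci are taken for $K$ and for $K\times\mathbb C^*$ respectively. By (2), the part of $A$ of $K$-degree $\nu$ splits as $A_\nu=\bigoplus_{j\ge0}A_{(\nu,j)}$, where $j$ is the fibre-rotation weight.

### 3.1. Translation into algebra

At a point with finite $K_c$-stabiliser, the $\alpha_i$ with $(z_i,w_i)\ne(0,0)$ span $\mathbb C^r$. The differential $\sum_i(z_i\,dw_i+w_i\,dz_i)\alpha_i$ then has rank $r$, so $\operatorname{Spec}A$ is smooth at that point. The last two equations of (3) are the moment map equations for the weights (2).

Kempf–Ness therefore gives $M=[U/K]$ and $Y_d=[U_d/(K\times\mathbb C^*)]$. Taking torus invariants is exact, so
$$
H^q(M,L)=H^q(U,\mathcal O)_\nu,\qquad H^q(Y_d,L_d)=H^q(U_d,\mathcal O)_{(\nu,d)} . \tag{4}
$$
A monomial of degree $l(\nu,d)$ is a power of $y$ times a monomial in $z,w$ of $K$-degree $l\nu$. Hence $U_d\subseteq U\times\mathbb C$. Under (4), the map in the Theorem is pullback along $U_d\to U$ followed by multiplication by $y^{d-j}$. It preserves $T$-weights and fibre-rotation weights.

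### 3.2. The equations form a regular sequence

Put $h_i=z_iw_i$ and $B=\mathbb C[h_1,\dots,h_N]$. Every monomial in $z,w$ is uniquely a monomial in the $h_i$ times one of the monomials
$$
p_a=\prod_iz_i^{a_i^+}w_i^{a_i^-}\qquad(a\in\mathbb Z^N).
$$
Thus $\mathbb C[z,w]$ is a free $B$-module with basis $(p_a)$. By (1), the elements $g_1,\dots,g_r$ are independent linear forms in the $h_i$. They are therefore a regular sequence in $B$, and hence in the free $B$-modules $\mathbb C[z,w]$ and $\mathbb C[z,w,y]$. We also obtain
$$
A=\bigoplus_{a\in\mathbb Z^N}p_a\,\bar B,\qquad \bar B=B/(g_1,\dots,g_r). \tag{5}
$$
Each summand is free of rank one over $\bar B$, which is a polynomial ring in $n$ variables of degree $(0,1)$.

### 3.3. Applying the Lemma

By (2), every $g_i$ has degree $(0,1)$, while
$$
\deg\Big(y\prod_iz_iw_i\Big)=(N+1)\cdot(0,1).
$$
So the Lemma applies to $\mathbb C[z,w,y]$ and $K\times\mathbb C^*$, with $\eta=(0,1)$ and $c=N+1>r$. It also applies to $\mathbb C[z,w]$ and $K$, with $\eta=0$ and the same $c$. By (4), we conclude that
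$$
H^q(M,L)=0=H^q(Y_d,L_d)\qquad(q>0),
$$
and that
$$
H^0(M,L)=\bigoplus_{j\ge0}A_{(\nu,j)},\qquad H^0(Y_d,L_d)=A[y]_{(\nu,d)}=\bigoplus_{0\le j\le d}A_{(\nu,j)}\,y^{d-j}.
$$
This proves the comparison for every $q$ and $j$, together with parts 1, 2 and 4 and the first sentence of part 5.

By (1) and (5), $A_\nu=\bigoplus_{x\in\mathbb Z^n}p_{\ell(x)}\bar B$, where $\ell=(\ell_1,\dots,\ell_N)$. The summand indexed by $x$ has $T$-weight $x$, and its generator has fibre-rotation weight $\mathcal S(x)$. So the multiplicity of $x$ in $F_d$ is the number of monomials of degree at most $d-\mathcal S(x)$ in $n$ variables. This proves part 5.

Finally, $\Delta$ is non-empty and bounded, so every non-zero $x\in\mathbb R^n$ has $\langle x,u_i\rangle<0$ for some $i$. Hence $\mathcal S(x)\ge\varepsilon|x|-\sum|\lambda_i|$ for some $\varepsilon>0$, and $\{\mathcal S\le d\}$ is bounded. Thus $F_d$ is finite-dimensional, and part 3 follows from parts 1 and 2. ∎

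**Remark.** Genericity of $\nu$ and regularity of $d$ were used only to identify $M$ and $Y_d$ with $[U/K]$ and $[U_d/(K\times\mathbb C^*)]$. If these quotient stacks are taken as the definitions, the Theorem holds for every integral $\nu$ and every integer $d\ge0$, including the critical levels. Boundedness of $\Delta$ is needed only for part 3.

## Appendix. The localisation formula

The proof of the Theorem is complete. Brown also obtains a formula for the character of $H^0(Y_d,L_d)$ from the orbifold index theorem [B1, Theorem 4.1]. We show that this formula follows from part 5 and Brion's theorem on lattice points.

**Vertices.** For $v\in\mathbb R^n$ with $\mathcal S(v)\le d$, put
$$
I_v=\{i:\ell_i(v)=0\},\qquad \bar u_v=-\sum_{\ell_i(v)<0}u_i .
$$
Let $\mathcal B_v$ be the list $(u_i)_{i\in I_v}$, with $\bar u_v$ appended if $\mathcal S(v)=d$.

This list is linearly independent. Indeed, the point
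$$
z_i=\sqrt{2\ell_i(v)^+},\qquad w_i=\sqrt{2\ell_i(v)^-},\qquad y=\sqrt{2(d-\mathcal S(v))}
$$
solves (3), so its stabiliser is finite. The Lie algebra of the stabiliser consists of the pairs $(\kappa,s)\in\mathbb R^N\times\mathbb R$ with $\sum\kappa_iu_i=0$ such that $\kappa_i=0$ when $\ell_i(v)>0$, $\kappa_i=s$ when $\ell_i(v)<0$, and $s=0$ when $\mathcal S(v)<d$. This is the space of linear relations in $\mathcal B_v$.

Call $v$ a *vertex* if $\mathcal B_v$ is a basis of $\mathbb R^n$. A vertex is *interior* if $\mathcal S(v)<d$, and *boundary* otherwise. Write the dual basis as $(\varrho_i)_{i\in I_v}$, followed by $-\vartheta$ in the boundary case. Let $\Lambda_v$ be the lattice spanned by $\mathcal B_v$. Since $\lambda$ and $d$ are integral, $v$ lies in the dual lattice $\Lambda_v^\vee$.

For $\xi\in\mathbb C^n$ write $\mathbf e^x=e^{\langle x,\xi\rangle}$, and put
$$
(\operatorname{Av}_v\phi)(\xi)=\frac1{|\mathbb Z^n/\Lambda_v|}\sum_{\gamma\in\mathbb Z^n/\Lambda_v}\phi(\xi+2\pi\sqrt{-1}\,\gamma).
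$$
Applied to a series in the $\mathbf e^x$ with $x\in\Lambda_v^\vee$, this average keeps exactly the terms with $x\in\mathbb Z^n$.

**Corollary.** *As a meromorphic function of $\xi$, the $T$-character of $H^0(Y_d,L_d)$ equals*
$$
\sum_{v\text{ interior}}\operatorname{Av}_v\frac{\mathbf e^v}{\prod_{i\in I_v}(1-\mathbf e^{\varrho_i})(1-\mathbf e^{-\varrho_i})}
+\sum_{v\text{ boundary}}\operatorname{Av}_v\frac{\mathbf e^v}{(1-\mathbf e^{\vartheta})^2\prod_{i\in I_v}(1-\mathbf e^{\varrho_i})(1-\mathbf e^{\vartheta-\varrho_i})}.
$$

This is Brown's formula, indexed by the vertices of his moment polyptych. His edge weight $\varsigma_i$ is $-\varrho_i$ at an interior vertex and $\vartheta-\varrho_i$ at a boundary vertex.

*Proof.* Consider the rational polytope $Q=\{(x,s):\mathcal S(x)\le s\le d\}$. Near $v$, the function $\mathcal S$ agrees with
$$
\mathcal S_v(x)=-\sum_{\ell_i(v)<0}\ell_i(x)+\sum_{i\in I_v}\ell_i(x)^-
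=\mathcal S(v)+\langle x-v,\bar u_v\rangle+\sum_{i\in I_v}\ell_i(x)^- .
$$
So the tangent cone $Q_v$ of $Q$ at $(v,\mathcal S(v))$ is defined by $\mathcal S_v(x)\le s$, together with $s\le d$ if $\mathcal S(v)=d$. It contains no line exactly when $\mathcal B_v$ spans. No point with $s>\mathcal S(x)$ is a vertex of $Q$. Hence the vertices of $Q$ are the points $(v,\mathcal S(v))$ with $v$ a vertex.

Put $\sigma(E)=\sum_{(x,s)\in E\cap\mathbb Z^{n+1}}\mathbf e^xe^{st}$. Brion's theorem for rational polytopes ([Br]; see [BR, Chapter 11]) states that
$$
\sigma(Q)=\sum_v\sigma(Q_v),
$$
where each series is continued meromorphically from its domain of convergence.

Apply the differential operator $D=\binom{d-\partial_t+n-1}{n-1}$ and set $t=0$. For integers $s_0\le d$ we have
$$
\sum_{s=s_0}^d\binom{d-s+n-1}{n-1}=\binom{d-s_0+n}{n},
$$
so the left side becomes the required character, by part 5. On the right side we use
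$$
\sum_{k\in\mathbb Z}a^{k^+}b^{k^-}=\frac{1-ab}{(1-a)(1-b)}\qquad(|a|,|b|<1). \tag{6}
$$

*Interior vertices.* Put $m_i=\langle\varrho_i,\bar u_v\rangle$. The points of $\Lambda_v^\vee$ are $x=v+\sum k_i\varrho_i$ with $k_i\in\mathbb Z$, and
$$
\mathcal S_v(x)=\mathcal S(v)+\sum_{i\in I_v}\big(m_ik_i^++(1-m_i)k_i^-\big).
$$
The function $\mathcal S_v$ is integer-valued on $\mathbb Z^n$. Summing first over $s$ and then using (6) gives
$$
\sigma(Q_v)=(1-e^t)^{n-1}\operatorname{Av}_v\frac{\mathbf e^v\,e^{t\mathcal S(v)}}{\prod_{i\in I_v}(1-e^{m_it}\mathbf e^{\varrho_i})(1-e^{(1-m_i)t}\mathbf e^{-\varrho_i})}.
$$
The prefactor is $(-t)^{n-1}+O(t^n)$, and the top-order term of $D$ is $(-\partial_t)^{n-1}/(n-1)!$. So $D\sigma(Q_v)|_{t=0}$ is the value of the average at $t=0$, which is the stated term.

*Boundary vertices.* The points of $\Lambda_v^\vee$ with $\mathcal S_v(x)\le d$ are written uniquely as
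$$
x=v+p\,\vartheta+\sum_{i\in I_v}\big(k_i^+\varrho_i+k_i^-(\vartheta-\varrho_i)\big),\qquad p\in\mathbb Z_{\ge0},\ k_i\in\mathbb Z,
$$
and then $p=d-\mathcal S_v(x)$. Take $\xi$ in the non-empty open set where $\mathbf e^\vartheta$, $\mathbf e^{\varrho_i}$ and $\mathbf e^{\vartheta-\varrho_i}$ all have modulus less than one. There $\sigma(Q_v)$ converges for $t$ near $0$, so we may apply $D$ termwise. By (6),
$$
D\sigma(Q_v)|_{t=0}=\operatorname{Av}_v\sum_{p,k}\binom{p+n}{n}\mathbf e^x
=\operatorname{Av}_v\left[\frac{\mathbf e^v}{(1-\mathbf e^\vartheta)^{n+1}}\prod_{i\in I_v}\frac{1-\mathbf e^\vartheta}{(1-\mathbf e^{\varrho_i})(1-\mathbf e^{\vartheta-\varrho_i})}\right].
$$
Since $|I_v|=n-1$, this is the stated term. ∎
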